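# A Short Proof of the Improved Sphere-Packing Bound for Symmetric Memoryless Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives a short proof of the improved sphere-packing (ISP) bound of Wiechman and Sason, a lower bound on the average list-decoding error probability of finite-length codes over symmetric memoryless channels. We first recall the bound and the available derivations. We then replace their main step, the restriction to a typical set, by one elementary inequality which is applied twice. The argument needs neither a concentration inequality nor the optimality conditions for Gallager's function, and it treats discrete and continuous outputs together. It yields a bound in which the auxiliary parameter of the ISP bound no longer appears, and which is strictly tighter than the ISP bound for every value of that parameter.

## I. Introduction

Sphere-packing bounds limit how small the decoding error probability can be at a given rate and block length. Shannon obtained such a bound for the Gaussian channel in 1959 [8]. The 1967 bound of Shannon, Gallager and Berlekamp [9] covers all discrete memoryless channels (DMCs), and its exponent matches that of the random-coding bound [2] above the critical rate.

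The constants in [9] were chosen with long codes in mind. Valembois and Fossorier [10] improved them for moderate lengths, in part by introducing a free parameter $x$ into Chebyshev's inequality. Wiechman and Sason [12] showed that on symmetric channels one can also dispense with fixed-composition subcodes and with expurgation. Their result is the improved sphere-packing (ISP) bound.

These derivations share one step. Under a tilted distribution, a set of typical outputs is cut out by Chebyshev's inequality and intersected with the decision regions. The width of this set is then traded against its probability by optimizing $x$.

In this work we show that this step can be omitted. Under any distribution, either correct decoding or erroneous decoding has probability at least $\frac12$. On such an event, the average of a log-likelihood ratio is within one standard deviation of its overall mean. Together with $e^u\ge 1+u$, this is enough to transfer the probability of the whole event to another distribution. The resulting proof is shorter and gives better constants.

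Section II states the ISP bound and reviews the earlier derivations. Section III contains the complete proof, which relies on no result from the cited papers. Section IV compares the bounds and gives an example, and Section V is a summary. The Appendix, which the proof does not use, determines when the equation defining the ISP bound has a solution.

## II. The ISP Bound and Earlier Derivations

### A. Symmetric Memoryless Channels

Consider a memoryless channel with input alphabet $\{0,\dots,K-1\}$. Let $P_k(y)=P(y|k)$ be its transition densities with respect to a $\sigma$-finite measure $dy$ on the output alphabet. Input symbols are added modulo $K$.

*Definition 2.1 (Symmetric Memoryless Channel):* [12, Definition 3.2]. The channel is *symmetric* if there are bijections $g_0,\dots,g_{K-1}$ of the output alphabet which preserve $dy$ and satisfy

$$P_k\big(g_k(y)\big)=P_0(y),\qquad g_{k_1}^{-1}\circ g_{k_2}=g_{k_2-k_1}. \tag{1}$$

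The measure $dy$ is the counting measure for a DMC, and the Lebesgue measure for a continuous output. Densities with Dirac components, which are allowed in [12], are covered by taking for $dy$ the sum of the $K$ output distributions. Identities between densities are understood almost everywhere.

For $\rho\ge0$, Gallager's function is $E_0(\rho)\triangleq\max_{\mathbf q}E_0(\rho,\mathbf q)$, where $\mathbf q$ ranges over the input distributions and

$$E_0(\rho,\mathbf q)\triangleq-\ln\int\Big(\sum_k q_kP_k(y)^{\frac1{1+\rho}}\Big)^{1+\rho}dy .$$

Throughout, $s\in[0,1)$ and $\rho\ge 0$ are related by $s=\frac{\rho}{1+\rho}$. Define

$$\alpha_s(y)\triangleq\frac1K\sum_kP_k(y)^{1-s},\qquad f_s(y)\triangleq\frac{\alpha_s(y)^{\frac1{1-s}}}{\int\alpha_s(y')^{\frac1{1-s}}\,dy'}. \tag{2}$$

By convexity, $\alpha_s^{1/(1-s)}\le\frac1K\sum_kP_k$, so the denominator lies in $(0,1]$. Finally, let

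$$\mu_0(t,f_s)\triangleq\ln\int_{\{P_0>0\}}P_0(y)^{1-t}f_s(y)^t\,dy . \tag{3}$$

We write $\mu$, $\mu'$ and $\mu''$ for this function and its first two derivatives in $t$, evaluated at $t=s$. The density $f_s$ is held fixed in the differentiation.

### B. Statement of the Bound

A code consists of $M$ equiprobable codewords of length $N$, and the decoder outputs a list of at most $L$ messages. The rate is $R\triangleq\frac1N\ln\frac ML$. The average probability that the transmitted message is missing from the list is denoted by $P_{\rm e}$.

*Theorem 2.1 (The ISP Bound):* [12, Theorem 3.1]. Consider an arbitrary code and list decoder on a symmetric memoryless channel. For $x>\frac{\sqrt2}{2}$, put

$$O_1\triangleq\frac{\ln4-\ln\left(2-\frac1{x^2}\right)}{N},\qquad O_2\triangleq s\,x\sqrt{\frac{8\mu''}{N}}+O_1 .$$

If $\rho\ge0$ solves the equation

$$R-O_1=-\mu-(1-s)\mu'+(1-s)\,x\sqrt{\frac{2\mu''}{N}}, \tag{4}$$

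then

$$P_{\rm e}\ge\exp\Big\{-N\big[E_0(\rho)-\rho(R-O_1)+O_2\big]\Big\}. \tag{5}$$

*Remark 2.1:* In [12, Eq. (61)] the exponent is displayed as a supremum over $x$, whereas the tightest bound corresponds to the infimum. We prove (5) for every $x$ and every solution of (4), so both forms follow.

### C. Earlier Derivations and Related Bounds

The proof in [12] has three parts. First, the typical-set argument of [9, Theorem 5] is extended to $M$ pairs of distributions. Next, an appendix shows that the uniform input meets the optimality conditions of [2, Theorem 4], and that $\mu,\mu',\mu''$ are the same for all input symbols. Finally, the two parts are combined with a bound on the total size of the decision regions.

The meta-converse of Polyanskiy, Poor and Verdú [7] views a code as a single test between two joint distributions, which makes the $M$ pairs unnecessary. To our knowledge, the shortest available route to Theorem 2.1 is this reduction followed by the typical-set argument. We use the same reduction, and the tilted distribution of [9]. Examining the decoder on an auxiliary channel is also the idea of Haroutunian's proof [4].

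Altuğ and Wagner [1] and Nakiboğlu [6] estimate the probability of a narrow typical set through the Berry–Esseen theorem. Their prefactors are polynomial in $N$, and hence better than (5) for long codes. They rest on a deeper tool and involve third moments.

The closest technique that we know is due to Vazquez-Vilar [11, Lemma 2]. He uses the Jensen and Cauchy–Schwarz inequalities, in place of Chebyshev's, to bound a weighted sum of the two error probabilities of a test. Remark 4.3 explains why that estimate does not give (5) directly.

## III. A Short Derivation of the ISP Bound

### A. A Change-of-Measure Inequality

*Lemma 3.1:* Let $Q$ and $U$ be probability densities with $U>0$ wherever $Q>0$. Suppose that, under $Q$, the ratio $\ln\frac QU$ has mean $d$ and finite standard deviation $\sigma$. Then every event $B$ with $Q(B)\ge\frac12$ satisfies

$$U(B)\ge Q(B)\,e^{-d-\sigma}. \tag{6}$$

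*Proof:* Let $Z\triangleq\ln\frac QU-d$, and take expectations under $Q$. Since $\mathbb E Z=0$,

$$\mathbb E[Z\,1_B]=\mathbb E\big[Z\big(1_B-\tfrac12\big)\big]\le\tfrac12\,\mathbb E|Z|\le\tfrac\sigma2\le\sigma\,Q(B).$$

Therefore, by $e^u\ge1+u$,

$$e^{d+\sigma}\,U(B)\ge\mathbb E\big[e^{\sigma-Z}1_B\big]\ge\mathbb E\big[(1+\sigma-Z)1_B\big]\ge Q(B).\qquad\blacksquare$$

*Remark 3.1:* Both ingredients are classical. The first line is a form of the fact that a median lies within one standard deviation of the mean [5]. The second is the convexity step behind Fano-type inequalities such as $U(B)\ge\exp\big(-\frac{d+\ln2}{Q(B)}\big)$ (see [3]). At $Q(B)=\frac12$ that inequality doubles $d$, whereas (6) only adds $\sigma$ to it.

### B. The Tilted Channel

Fix $s\in[0,1)$. On the set where $P_k>0$, define

$$D_k\triangleq\ln\frac{f_s}{P_k},\qquad Q_k\triangleq e^{-\mu}P_k^{1-s}f_s^{\,s},$$

and let $Q_k=0$ elsewhere. The next lemma plays the role of [12, Lemma 3.1].

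*Lemma 3.2:* For a symmetric memoryless channel:

(a) each $Q_k$ is a probability density, under which $D_k$ has mean $\mu'$ and variance $\mu''<\infty$;

(b) $E_0(\rho)=-(1+\rho)\mu$.

*Proof:* (a) By (1), $P_{k'}\circ g_k=P_0\circ g_{k'-k}^{-1}=P_{k'-k}$. The substitution $y\mapsto g_k(y)$ therefore permutes the terms of $\alpha_s$, leaves $f_s$ unchanged, and turns $(Q_k,D_k)$ into $(Q_0,D_0)$. It preserves $dy$, so it suffices to consider $k=0$.

By (3), $\mu_0(t,f_s)=\ln\mathbb E_{P_0}e^{tD_0}$ is a cumulant generating function. It is finite for all $t\le1$, because $\mathbb E_{P_0}e^{D_0}\le1$ and, by (2), $D_0\ge-\frac{\ln K}{1-s}$. Differentiating under the integral at $t=s$ gives the mean and variance of $D_0$ under the probability density $e^{sD_0-\mu}P_0=Q_0$.

(b) By (a), $\int P_k^{1-s}f_s^{\,s}\,dy=e^{\mu}$ for every $k$. Averaging over any input distribution $\mathbf q$ and applying Hölder's inequality gives

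$$e^{\mu}=\int\Big(\sum_kq_kP_k^{1-s}\Big)f_s^{\,s}\,dy\le e^{-(1-s)E_0(\rho,\mathbf q)} .$$

Equality holds for the uniform $\mathbf q$, since the sum is then proportional to $f_s^{1-s}$. Hence $\max_{\mathbf q}E_0(\rho,\mathbf q)=-\frac{\mu}{1-s}=-(1+\rho)\mu$. $\blacksquare$

### C. A Lower Bound on the Error Probability of Block Codes

Let $(c_{m,1},\dots,c_{m,N})$ be the codeword of message $m$. We consider three probability densities on the pairs $(m,\mathbf y)$ of a message and an output sequence:

$$W\triangleq\frac1M\prod_{n=1}^NP_{c_{m,n}}(y_n),\qquad F\triangleq\frac1M\prod_{n=1}^Nf_s(y_n),\qquad Q\triangleq\frac1M\prod_{n=1}^NQ_{c_{m,n}}(y_n).$$

Let $A$ be the event that $m$ is on the list produced from $\mathbf y$. The density $W$ describes the actual transmission. Under $F$, the message is uniform and independent of the list. Thus

$$W(A^{\rm c})=P_{\rm e},\qquad F(A)\le\frac LM=e^{-NR}. \tag{7}$$

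Wherever $Q>0$, both $W$ and $F$ are positive, and

$$\ln\frac QW=sD-N\mu,\qquad\ln\frac QF=-(1-s)D-N\mu,\qquad\text{where } D\triangleq\sum_{n=1}^ND_{c_{m,n}}(y_n). \tag{8}$$

Under $Q$ and given $m$, the terms of $D$ are independent. By Lemma 3.2(a), $D$ has conditional mean $N\mu'$ and conditional variance $N\mu''$. These values do not depend on $m$, so they are also the unconditional mean and variance.

If $Q(A)>\frac12$, then Lemma 3.1 with $(U,B)=(F,A)$, together with (7) and (8), gives

$$e^{-NR}>\tfrac12\exp\Big\{N\big(\mu+(1-s)\mu'\big)-(1-s)\sqrt{N\mu''}\Big\}. \tag{9}$$

Otherwise $Q(A^{\rm c})\ge\frac12$, and the same lemma with $(U,B)=(W,A^{\rm c})$ gives

$$P_{\rm e}\ge\tfrac12\exp\Big\{N(\mu-s\mu')-s\sqrt{N\mu''}\Big\}. \tag{10}$$

Writing out the condition under which (9) fails, we have proved the following theorem.

*Theorem 3.1 (A Sphere-Packing Bound without the Parameter $x$):* Consider an arbitrary code and list decoder on a symmetric memoryless channel. The average error probability satisfies (10) for every $s\in[0,1)$ such that

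$$R-\frac{\ln2}{N}\ge-\mu-(1-s)\mu'+(1-s)\sqrt{\frac{\mu''}{N}}. \tag{11}$$

### D. Proof of Theorem 2.1

For $x>\frac{\sqrt2}{2}$ we have $x\sqrt2>1$ and $NO_1>\ln2$. Hence (4) implies (11), and so (10) holds. By Lemma 3.2(b), equation (4) and the identity $\rho(1-s)=s$,

$$N\big[E_0(\rho)-\rho(R-O_1)+O_2\big]=-N(\mu-s\mu')+s\,x\sqrt{2N\mu''}+NO_1 . \tag{12}$$

The same two inequalities now show that the right side of (10) exceeds that of (5). $\blacksquare$

*Remark 3.2:* In [12], $f_s$ is first defined for $0<s<1$ from any $\mathbf q$ satisfying [12, Eq. (48)], and $\mathbf q$ is then taken to be uniform, as in (2). No other choice gives a different density. Indeed, let $\tilde f$ be the density obtained from such a $\mathbf q$. The condition on $\mathbf q$ reads $\int P_k^{1-s}\tilde f^{\,s}dy\ge e^{-(1-s)E_0(\rho,\mathbf q)}$ for all $k$, and the right side is at least $e^\mu$. The equality case in Lemma 3.2(b) shows that $\alpha_s=e^\mu f_s^{1-s}$. Averaging over $k$ therefore gives $\int f_s^{1-s}\tilde f^{\,s}dy\ge1$, which forces $\tilde f=f_s$ by Hölder's inequality.

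## IV. Comparison of the Bounds

### A. The Constants

*Remark 4.1:* The typical-set argument gives the prefactor $\frac12-\frac1{4x^2}$ and the deviation $x\sqrt{2N\mu''}$. The prefactor approaches its best value $\frac12$ as $x\to\infty$, while the deviation approaches its best value $\sqrt{N\mu''}$ as $x\to\frac{\sqrt2}2$. Theorem 3.1 attains both values at once, which is why $x$ disappears. By (12), at any solution of (4) the bound (10) is larger than the ISP bound by the factor

$$\frac{\exp\big\{s\,(x\sqrt2-1)\sqrt{N\mu''}\big\}}{1-\frac1{2x^2}}>1 .$$

Like the ISP bound, Theorem 3.1 is a relaxation of the meta-converse [7], and it does not improve on an exact evaluation of the latter.

*Remark 4.2:* Lemma 3.1 is sharp. It holds with equality when $Q=(\frac12,\frac12)$, $U=(p,1-p)$ with $0<p\le\frac12$, and $B$ is the first point.

*Remark 4.3:* Put $\sigma=\sqrt{N\mu''}$, $a=P_{\rm e}\,e^{-N(\mu-s\mu')}$ and $b=e^{-N(R+\mu+(1-s)\mu')}$. For classical distributions, the argument of [11, Lemma 2] gives $a+b\ge e^{-\sigma/2}$. Theorem 2.1 asserts that

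$$b=e^{-NO_1-(1-s)x\sqrt2\,\sigma}\quad\Longrightarrow\quad a\ge e^{-NO_1-sx\sqrt2\,\sigma}.$$

If $x\sqrt2\min\{s,1-s\}<\frac12$ and $\sigma$ is large, one of these two thresholds exceeds $e^{-\sigma/2}$. The implication then does not follow from that bound on $a+b$. Applying Lemma 3.1 to each event separately preserves the weights $s$ and $1-s$.

### B. The Binary Erasure Channel

For an erasure probability $p\in(0,1)$, the tilted channel is an erasure channel with erasure probability $\delta=\frac{2^\rho p}{1-p+2^\rho p}$, and $\delta$ ranges over $[p,1)$. Let $d(\delta\|p)$ denote the binary relative entropy in nats. Theorem 3.1 states that if

$$\log_2\frac ML\ge N(1-\delta)+\sqrt{N\delta(1-\delta)}+1,$$

then

$$P_{\rm e}\ge\frac12\exp\left\{-N\,d(\delta\|p)-\sqrt{N\delta(1-\delta)}\;\ln\frac{\delta(1-p)}{p(1-\delta)}\right\}.$$

In the ISP bound, both square roots are multiplied by $x\sqrt2$, the prefactor is $\frac12-\frac1{4x^2}$, and the additive $1$ becomes $-\log_2\big(\frac12-\frac1{4x^2}\big)$.

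## V. Summary

This paper derives the ISP bound of [12] in its full generality: arbitrary codes, list decoding, average error probability, and symmetric channels with discrete or continuous outputs. The decoder is run on the tilted channel. If it succeeds there with probability above $\frac12$, Lemma 3.1 bounds the rate. Otherwise, the same lemma bounds the error probability on the actual channel. Symmetry enters through one change of variable. The resulting Theorem 3.1 uses the same channel quantities as the ISP bound, requires no optimization over $x$, and is strictly tighter.

## Appendix: Existence of a Solution of (4)

Theorem 2.1 was proved for every solution of (4). For the existence of a solution, [12] refers to [9]. We give a direct argument which covers general output alphabets.

Let $\nu(y)$ be the number of inputs $k$ with $P_k(y)>0$, and discard the outputs with $\nu(y)=0$. Let $\nu^*$ be the essential supremum of $\nu$, and put $R_\infty\triangleq\ln\frac K{\nu^*}$.

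Since $\alpha_s=e^\mu f_s^{1-s}$, we have $Q_0=f_sr_s$ with $r_s\triangleq P_0^{1-s}/\alpha_s\in[0,K]$. Also, $\ln r_s=-(1-s)D_0-\mu$ wherever $Q_0>0$. By Lemma 3.2(a), the right side of (4) equals

$$\Phi(s)\triangleq I(s)+x\sqrt{\frac{2V(s)}N},\qquad I(s)\triangleq\int f_sr_s\ln r_s\,dy,\qquad V(s)\triangleq\int f_sr_s\ln^2r_s\,dy-I(s)^2 .$$

The density $f_s$ is proportional to

$$h_s\triangleq\Big(\frac{\nu}{\nu^*}\Big)^{\frac1{1-s}}\Big(\frac1\nu\sum_kP_k^{1-s}\Big)^{\frac1{1-s}}\le\sum_kP_k .$$

The functions $h_s$ and $r_s$ are pointwise continuous in $s$, and they have limits as $s\to1$:

- $h_s$ tends to the geometric mean of the positive $P_k$ where $\nu=\nu^*$, and to zero elsewhere.
- $r_s$ tends to $K/\nu$ where $P_0>0$, and it vanishes elsewhere.

The functions $r\ln r$ and $r\ln^2r$ are bounded and continuous on $[0,K]$, and $\int f_sr_s\,dy=1$. Dominated convergence therefore shows that $\Phi$ is continuous on $[0,1)$, and that $I(s)\to R_\infty$ and $V(s)\to0$ as $s\to1$. Consequently, (4) has a solution whenever

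$$R_\infty<R-O_1\le\Phi(0).$$

If $R-O_1>\Phi(0)$, Theorem 3.1 applies with $s=0$ and gives $P_{\rm e}\ge\frac12$. At the other end, $E_0(\rho)=(1+\rho)R_\infty-\ln\int h_s\,dy$, so $R_\infty$ is the rate below which the sphere-packing exponent is infinite.
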